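\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainpro}[maintheorem]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}[lem]{Remark}

\newcommand{\Hyp}{\mathbb H}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Esp}{\mathbb E}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\CPun}{\mathbb{CP}^1}
\newcommand{\PSLC}{PSL_2(\mathbb C)}
\newcommand{\im}{\operatorname{Im}}

\title{A maximum principle for the analytic continuation of holonomy germs of Riccati foliations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hussenot Desenonges proved that the holonomy germs of a Riccati foliation with non-elementary monodromy extend analytically along almost every Brownian path, provided that the developing map of the target section is onto. We give a short proof of this theorem, based on a maximum principle for the probability of avoiding a family of small discs. It uses no random walk and no ergodic theory, and it treats all monodromies at once, elementary ones included. It also shows that the developed Brownian path is dense in the sphere.
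\end{abstract}

\section{Introduction.}

The solutions of a Riccati equation with polynomial coefficients
$$\frac{dy}{dx}=\frac{a(x)+b(x)y+c(x)y^2}{p(x)}$$
are the leaves of a singular foliation of $\CPun\times\CPun$. Following the leaves from one transverse curve to another produces germs of biholomorphisms, the \emph{holonomy germs}. How far can such a germ be continued? Calsamiglia, Deroin, Frankel and Guillot \cite{CDFG} found examples where every point of the source curve is the endpoint of a path along which the continuation breaks down. Hussenot Desenonges showed that a Brownian path nevertheless meets no obstruction, first for parabolic monodromy around the punctures \cite{H1}, then in general \cite{H2}. Our purpose is to give a simpler proof of his theorem.

\paragraph{Riccati foliations.}
Let $\Pi:M\to\Sigma$ be a holomorphic $\CPun$-bundle over a compact Riemann surface. A singular holomorphic foliation $\FF$ of $M$ is a \emph{Riccati foliation} if the fibers over a finite set $\mathcal S$ are invariant and all the other fibers are transverse to $\FF$. Lifting the loops of $S=\Sigma\setminus\mathcal S$ to the leaves gives the \emph{monodromy} $\rho:\pi_1(S)\to\PSLC$.

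We assume that $S$ is hyperbolic, and write $\pi:\Hyp\to S=\Hyp/\Gamma$ for its universal cover. This is weaker than the assumption of \cite{H2} that $\rho$ is \emph{non-elementary}, i.e.\ preserves no probability measure on $\CPun$. Indeed, if $S$ is not hyperbolic, then $\pi_1(S)$ is abelian and such a measure exists.

Fix $o\in\Hyp$ and let $F$ be the fiber over $\pi(o)$. A holomorphic section $s$ of $\Pi$ has a \emph{developing map} $\DD:\Hyp\to F\cong\CPun$. The point $\DD(x)$ is obtained by sliding $s(\pi(x))$ in its leaf, above the projection of a path from $x$ to $o$. This map is holomorphic and
\begin{equation}\label{equiv}
\DD\circ\gamma=\rho(\gamma)\circ\DD\qquad(\gamma\in\Gamma).
\end{equation}

\paragraph{The main result.}
For non-elementary $\rho$, the following statement is the main theorem of \cite{H2}.

\begin{maintheorem}\label{thmRiccati}
Let $\FF$ be a Riccati foliation with $S$ hyperbolic. Let $F$ be a non-invariant fiber and let $S_0$, $S_1$ be the images of two holomorphic sections $s_0$, $s_1$. Give each of these three compact curves a conformal metric. If the developing map of $s_0$ is onto, then:
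\begin{enumerate}
\item every holonomy germ $h:(F,p)\to(S_0,p_0)$ extends analytically along almost every Brownian path of $F$ issued from $p$;
\item every holonomy germ $h:(S_1,p_1)\to(S_0,p_0)$ extends analytically along almost every Brownian path of $S_1$ issued from $p_1$.
\end{enumerate}
\end{maintheorem}

\paragraph{Complex projective structures.}
A non-constant holomorphic map $\DD:\Hyp\to\CPun$ and a morphism $\rho:\Gamma\to\PSLC$ satisfying \eqref{equiv} form a \emph{branched projective structure} on $\Hyp/\Gamma$. No condition is imposed at the cusps. As in \cite{H1,H2}, Theorem \ref{thmRiccati} comes from a statement about these structures.

\begin{maintheorem}\label{thmDev}
Let $(\DD,\rho)$ be a branched projective structure on a hyperbolic surface $\Hyp/\Gamma$ of finite area, with $\DD$ onto. For every starting point and almost every Brownian path $\omega$ in $\Hyp$, the path $\DD(\omega(t))$ accumulates at every point of $\CPun$ as $t\to\infty$. In particular, it has no limit.
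\end{maintheorem}

The absence of a limit is the assertion proved in \cite{H2}, for non-elementary $\rho$.

\paragraph{Unavoidable sets.}
Let $|\gamma|$ be the word length for a finite symmetric generating set of $\Gamma$, and put $\ell(\gamma)=3+|\gamma|$. Write $B(a,r)$ for the closed hyperbolic disc of center $a$ and radius $r$. Both theorems rest on the next proposition, in which $\DD$ and $\rho$ do not appear.

\begin{mainpro}\label{proDiscs}
Let $\Hyp/\Gamma$ have finite area and let $E\subset\Hyp$ be closed. Suppose that there are a compact set $K\subset\Hyp$ and a constant $A>0$ such that, for every $\gamma\in\Gamma$,
$$\gamma B\big(a_\gamma,e^{-A\ell(\gamma)}\big)\subset E\quad\text{for some }a_\gamma\in K.$$
Then Brownian motion, started anywhere, hits $E$ almost surely.
\end{mainpro}

Here is the idea. Let $m(\gamma)$ be the supremum, over starting points in $\gamma K$, of the probability of avoiding $E$. Choose $\gamma$ maximizing $m(\gamma)-\varepsilon\log\log\ell(\gamma)$. Because of the small disc, the probability of avoiding $E$ must exceed $m(\gamma)$ by $c\,m(\gamma)/\ell(\gamma)$ somewhere near $\gamma K$. Because of the maximality, it cannot exceed $m(\gamma)$ there by more than $C\varepsilon/\ell(\gamma)$. So $m(\gamma)=O(\varepsilon)$.

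\paragraph{Earlier proofs and borrowed ideas.}
The proof in \cite{H2} turns Brownian motion into a random walk by the Furstenberg--Lyons--Sullivan discretization. It then combines Furstenberg's theory of random matrix products, estimates on the Cartan decomposition, a conditional Borel--Cantelli lemma, and a $t\log t$ bound on the word length, which itself requires the ergodic theorem and a stable limit law. The case where no puncture has hyperbolic monodromy is referred to \cite{H1}, which uses the positivity of the Lyapunov exponent. The maximum principle above replaces all of these steps.

We keep two ideas from \cite{H1,H2}. The first is that surjectivity provides small discs, which are hit with probability of order $1/|\log(\text{radius})|$. The second is the passage from Theorem \ref{thmDev} to Theorem \ref{thmRiccati}. The Cauchy law is used to measure words in a cusp by Gruet \cite{Gru} and in \cite{H2}.

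For cocompact $\Gamma$, Proposition \ref{proDiscs} is essentially a case of the criterion of Ortega-Cerd\`a and Seip \cite[Theorem 1]{OS}, and our inequality \eqref{disc} is the one-disc estimate of their proof. Their criterion does not cover cusps, where an orbit is not uniformly dense and the word length can be exponential in the distance. Subtracting a small multiple of a slowly growing function is the classical device of Phragm\'en--Lindel\"of and of Khas'minskii's non-explosion test \cite{Kha}.

\paragraph{Organisation of the paper.}
Section \ref{secBack} lists the textbook facts that we use. Proposition \ref{proDiscs}, Theorem \ref{thmDev} and Theorem \ref{thmRiccati} are proved in Sections \ref{secPro}, \ref{secDev} and \ref{secRic}. The paper \cite{H2} also contains a separate result on the growth of the holonomy. The appendix, which is not needed for the rest, gives a short proof of it, with a correction to one item.

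\section{The probabilistic background.}\label{secBack}

We write $\Prob_x$ and $\Esp_x$ for the law and the expectation of Brownian motion issued from $x$. Besides the strong Markov property, we use three facts (see \cite{RY} for their planar forms).

\paragraph{Conformal invariance.}
Let $f$ be a non-constant holomorphic map between Riemann surfaces, with conformal metrics whose Brownian motions are defined for all times. Let $\omega$ be a Brownian motion on the source. Almost surely, $\omega$ avoids any given countable set at positive times, and
\begin{equation}\label{levy}
f(\omega(t))=\beta(\tau(t)),\qquad \tau(t)=\int_0^t|f'(\omega(s))|^2\,ds .
\end{equation}
Here $\tau$ is continuous and strictly increasing, and $\beta$ is a Brownian motion on the target, defined for all times on a possibly larger probability space.

\paragraph{Exit from an annulus.}
Put $G(r)=\log\coth(r/2)$. This function is positive and decreasing, and $G(r)\le\log(3/r)$ for $r\le1$. Since $G(d(a,\cdot))$ is harmonic on $\Hyp\setminus\{a\}$, for $r<d(a,x)<r'$ we have
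\begin{equation}\label{annulus}
\Prob_x\big(\omega\text{ hits }B(a,r)\text{ before }\partial B(a,r')\big)=\frac{G(d(a,x))-G(r')}{G(r)-G(r')}.
\end{equation}

\paragraph{Exit from a horodisc.}
In the upper half-plane, let $\eta>b>0$. Brownian motion issued from $\xi+i\eta$ leaves $\{\im w>b\}$ in finite time, at the point
\begin{equation}\label{cauchy}
\xi+(\eta-b)Z+ib,
\end{equation}
where $Z$ has the Cauchy density $1/\pi(1+z^2)$. In particular $\Prob(|Z|>s)\le1/s$.

\section{Proof of Proposition \ref{proDiscs}.}\label{secPro}

Remove from $\Hyp/\Gamma$ small open horocyclic neighborhoods of the cusps, if there are any, and let $X\subset\Hyp$ be the preimage of the compact set that remains. The complement of $X$ is a locally finite union of disjoint open horodiscs.

Let $x_0$ be the starting point. The hypothesis persists when $K$ is enlarged, so we may take $K=B(x_0,R)$ with $R\ge1$ and $X\subset\Gamma K$. Put $K'=B(x_0,4R)$ and
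$$L(y)=\min\{|g| : g\in\Gamma,\ y\in gK\}\quad(y\in X),\qquad T=\inf\{t\ge0:\omega(t)\in X\}.$$

\begin{lem}\label{lemCusp}
There is $C>0$ such that, for all $x\in K'$ and $s\ge0$,
$$\Prob_x\big(L(\omega(T))>s\big)\le\frac{C}{1+s}.$$
\end{lem}

\begin{proof}
A compact set meets only finitely many translates of $K$, so $L$ is bounded on compact subsets of $X$. This settles the case $x\in K'\cap X$, where $T=0$.

Otherwise $x$ lies in one of the finitely many horodiscs that meet $K'$. Choose coordinates in which this horodisc is $\{\im w>b\}$ and $\alpha:w\mapsto w+1$ belongs to $\Gamma$. Since $L(\alpha^jy)\le|j|\,|\alpha|+L(y)$, we have $L(v+ib)\le C_1(1+|v|)$ for all real $v$. The coordinates of $x\in K'$ are bounded, so \eqref{cauchy} gives $L(\omega(T))\le C_2(1+|Z|)$, with $C_2$ independent of $x$.
\end{proof}

Define
$$u(x)=\Prob_x(\omega\text{ never meets }E),\qquad m(\gamma)=\sup_{\gamma K}u,\qquad m'(\gamma)=\sup_{\gamma K'}u .$$
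A path that avoids $E$ also avoids it after any given time. As $\Gamma$ acts by isometries, the strong Markov property gives, for every almost surely finite stopping time $\theta$,
\begin{equation}\label{markov}
u(\gamma x)\le\Esp_x\big[u(\gamma\,\omega(\theta))\big].
\end{equation}

Let $\varphi(s)=\log\log s$ and fix $\varepsilon>0$. Since $0\le m\le1$ and word balls are finite, the function $m-\varepsilon\,\varphi\circ\ell$ attains its maximum on $\Gamma$. Let $\gamma$ be a point where it does, and put $n=\ell(\gamma)\ge3$. We compare $m(\gamma)$ and $m'(\gamma)$ in two ways.

\paragraph{Using the maximality.}
For every $g\in\Gamma$ we have $\ell(\gamma g)\le n+|g|$, hence
$$m(\gamma g)\le m(\gamma)+\varepsilon\big(\varphi(n+|g|)-\varphi(n)\big).$$
Therefore $u(\gamma y)\le m(\gamma)+\varepsilon\big(\varphi(n+L(y))-\varphi(n)\big)$ for all $y\in X$. For $x\in K'$, inequality \eqref{markov} with $\theta=T$ and Lemma \ref{lemCusp} give
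\begin{align*}
u(\gamma x)-m(\gamma)&\le\varepsilon\int_0^\infty\varphi'(n+s)\,\Prob_x\big(L(\omega(T))>s\big)\,ds\\
&\le\frac{C\varepsilon}{\log n}\int_0^\infty\frac{ds}{(n+s)(1+s)}=\frac{C\varepsilon}{n-1}.
\end{align*}
Thus
\begin{equation}\label{max}
m'(\gamma)\le m(\gamma)+\frac{2C\varepsilon}{n}.
\end{equation}

\paragraph{Using the small disc.}
Put $a=a_\gamma$ and $r=e^{-An}$, and let $x\in K$. The function $u\circ\gamma$ vanishes on $B(a,r)$, and it is at most $m'(\gamma)$ on $B(a,3R)\subset K'$. If $x\notin B(a,r)$, let $\theta$ be the exit time from the annulus between these two discs. Since $d(a,x)\le2R$, formula \eqref{annulus} shows that the exit takes place on the inner circle with probability at least
$$\frac{G(2R)-G(3R)}{An+\log3}\ge\frac cn,\qquad\text{where } c=\frac{G(2R)-G(3R)}{A+1}\in(0,1).$$
By \eqref{markov}, $u(\gamma x)\le(1-c/n)\,m'(\gamma)$. This also holds for $x\in B(a,r)$, so
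\begin{equation}\label{disc}
m(\gamma)\le\Big(1-\frac cn\Big)m'(\gamma).
\end{equation}

\paragraph{End of the proof.}
Inequalities \eqref{max} and \eqref{disc} give $m(\gamma)\le(1-c/n)\,m(\gamma)+2C\varepsilon/n$, that is, $m(\gamma)\le2C\varepsilon/c$. Since $\ell(Id)\le\ell(\gamma)$, the maximality also gives $m(Id)\le m(\gamma)$. Hence
$$u(x_0)\le m(Id)\le 2C\varepsilon/c .$$
The constants $C$ and $c$ do not depend on $\varepsilon$, so $u(x_0)=0$.\qed

\section{Proof of Theorem \ref{thmDev}.}\label{secDev}

The map $\DD$ is open and onto, and $\CPun$ is compact. So $\DD(K)=\CPun$ for some closed disc $K\subset\Hyp$. Give $\CPun$ the spherical distance. Choose $\Lambda\ge1$ such that $\DD$ is $\Lambda$-Lipschitz on the closed $1$-neighborhood of $K$, and $\rho(g)$ is $\Lambda$-Lipschitz for each generator $g$ of $\Gamma$. By \eqref{equiv}, the map $\DD\circ\gamma$ is $\Lambda^{|\gamma|+1}$-Lipschitz on that neighborhood.

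Let $U\subset\CPun$ be a closed disc of center $z$ and radius $\delta\in(0,1)$. For $\gamma\in\Gamma$, choose $a_\gamma\in K$ with $\DD(a_\gamma)=\rho(\gamma)^{-1}z$. Then $\DD(\gamma a_\gamma)=z$, and the Lipschitz bound gives
$$\gamma B\big(a_\gamma,(\delta/\Lambda)^{\ell(\gamma)}\big)\subset\DD^{-1}(U).$$
By Proposition \ref{proDiscs}, Brownian motion hits $\DD^{-1}(U)$ almost surely, from every starting point. By the Markov property at integer times, it does so at arbitrarily large times. We conclude by letting $z$ run over a countable dense set and $\delta$ over the rationals of $(0,1)$.\qed

\section{Proof of Theorem \ref{thmRiccati}.}\label{secRic}

This deduction follows \cite{H1,H2}. Let $\DD_i:\Hyp\to F$ be the developing map of $s_i$. The map $\sigma_i=s_i\circ\pi$ is the universal cover of $S_i\setminus s_i(\mathcal S)$.

\begin{lem}\label{lemInverse}
Every local inverse $\psi:(F,p)\to(\Hyp,x_0)$ of $\DD_0$ extends analytically along almost every Brownian path of $F$ issued from $p$.
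\end{lem}

\begin{proof}
Let $\omega$ be a Brownian motion issued from $x_0$, and write $\DD_0\circ\omega=\beta\circ\tau$ as in \eqref{levy}. If $\tau$ is bounded, then $\DD_0(\omega(t))$ converges, because $\beta$ is continuous. So, by Theorem \ref{thmDev}, $\tau$ is almost surely a homeomorphism of $[0,\infty)$. Then $\omega\circ\tau^{-1}$ lifts the whole path $\beta$ through $\DD_0$. This lift almost surely avoids the critical points of $\DD_0$, which form a countable set not containing $x_0$. The local inverses of $\DD_0$ along it continue $\psi$ along $\beta$.
\end{proof}

\paragraph{Proof of Item 1.}
The leafwise path that defines $h$ starts on $F$, so it avoids the invariant fibers. Lift its projection to a path of $\Hyp$ from $o$ to some point $x_0$. By the definition of $\DD_0$, we have $\DD_0=h^{-1}\circ\sigma_0$ near $x_0$. Thus $h=\sigma_0\circ\psi$ for a local inverse $\psi$ of $\DD_0$, and Lemma \ref{lemInverse} applies.

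\paragraph{Proof of Item 2.}
Suppose first that $p_1$ is not on an invariant fiber. The projection of the leafwise path that defines $h$ lifts to a path of $\Hyp$, from a point $x_1$ to a point $x_0$. As $S_i$ is transverse to $\FF$ at $p_i$, the map $\DD_i$ is invertible near $x_i$. If $\psi$ is this local inverse of $\DD_0$, then near $x_1$
$$h\circ\sigma_1=\sigma_0\circ\psi\circ\DD_1 .$$
A Brownian path $\omega$ of $S_1$ issued from $p_1$ almost surely avoids $s_1(\mathcal S)$. It therefore lifts, for all times, to a path $\tilde\omega$ issued from $x_1$, which is a Brownian motion for the metric pulled back by $\sigma_1$. By \eqref{levy}, $\DD_1\circ\tilde\omega$ is a reparametrization of all or an initial part of a Brownian path of $F$. By Lemma \ref{lemInverse}, $\psi$ extends along it. Hence $h\circ\sigma_1$ extends along $\tilde\omega$, and $h$ extends along $\omega$.

If $p_1$ is on an invariant fiber, take a small closed disc around $p_1$ in $S_1$, near which the holonomy map $h$ is defined and whose boundary avoids $s_1(\mathcal S)$. The germ of $h$ at each boundary point is a holonomy germ of the kind just treated. The strong Markov property at the exit time from this disc ends the proof.\qed

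\appendix
\section{The growth of the holonomy.}

Give the fibers over $S$ a continuous family of conformal metrics of curvature $+1$. Let $\omega$ be a hyperbolic Brownian path of $S$, which we identify with a lift to $\Hyp$. Let $\|Hol_t\|$ be the Lipschitz constant of the holonomy between fibers along $\omega|_{[0,t]}$.

Fix a Dirichlet polygon $P$, with part of its boundary removed so that its translates partition $\Hyp$. Define $\gamma_x\in\Gamma$ by $x\in\gamma_xP$, and put
$$W(x,x')=|\gamma_x^{-1}\gamma_{x'}|,\qquad W_t=W(\omega(0),\omega(t)).$$

\begin{maintheorem}\label{thmGrowth}
Let $\chi$ be a positive nondecreasing function. From every starting point, the following hold almost surely.
\begin{enumerate}
\item $\liminf_{t\to\infty}\log\|Hol_t\|/(t\log t)<\infty$.
\item If $\int_1^\infty dt/\chi<\infty$ and $t\log t=o(\chi(t))$, then $W_t=o(\chi(t))$. Hence $\log\|Hol_t\|=o(\chi(t))$ for metrics such that $\log\|Hol_t\|=O(1+W_t)$.
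\item If $\int_1^\infty dt/\chi=\infty$ and some puncture has hyperbolic (i.e.\ loxodromic) monodromy, then $\limsup_{t\to\infty}\log\|Hol_t\|/\chi(t)=\infty$.
\end{enumerate}
\end{maintheorem}

\begin{rem}
Items 1 and 3 are those of \cite{H2}, without the non-elementary hypothesis. Item 2 has two conditions that are absent from the statement in \cite{H2}. The one on the metrics is used in the proof given there. The condition $t\log t=o(\chi(t))$ is automatic when $\chi(t)/t$ is nondecreasing, but it cannot be omitted. On the thrice punctured sphere, $\liminf W_t/(t\log t)>0$ almost surely \cite{Gru}, and for a faithful Schottky monodromy $\log\|\rho(\gamma)\|$ grows linearly in $|\gamma|$. The function equal to $j^2e^{j^3}$ on $(e^{(j-1)^3},e^{j^3}]$ is then a counterexample.
\end{rem}

A M\"obius map between round spheres has the same Lipschitz constant as its inverse. So $\log\|Hol_t\|=N(\omega(0),\omega(t))$ for a continuous $\Gamma$-invariant pseudo-distance $N$ on $\Hyp$. The function $W$ is also an invariant pseudo-distance. By the triangle inequality, the conclusions depend only on the path after time $1$. The law of $\omega(1)$ has a density, so it is enough to work under the stationary law $\Prob$, for which $\omega(0)$ is uniformly distributed on $S$. Put
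$$Y_k=\sup_{k\le t\le k+1}W(\omega(k),\omega(t)),\qquad Y_k'=\sup_{k\le s,t\le k+1}N(\omega(s),\omega(t)).$$
Both sequences are stationary. Below, the constants $C,c>0$ may change from line to line.

\begin{lem}\label{lemTails}
For all $r>0$, we have $\Prob(Y_0>r)\le C/r$. If some puncture has hyperbolic monodromy, then also $\Prob(Y'_0>r)\ge c/(1+r)$.
\end{lem}

\begin{proof}
Let $y(x)=e^{d(x,X)}$, with $X$ as in Section \ref{secPro}. In the cusp coordinates of Lemma \ref{lemCusp}, $y(x)=\im x/b$, and the part of the cusp above height $\eta\ge b$ has area $1/\eta$. So $\Prob(y(\omega(0))>r)\le C/r$.

If $d(x,x')\le1$, then $W(x,x')\le Cy(x)$. Where $y$ is bounded, this follows from compactness. High in a cusp, it holds because the tiles form a periodic family of vertical strips and $|x-x'|\le2\im x$. Cutting a geodesic into unit segments, we get $W(x,x')\le Cy(x)e^{d(x,x')}$ for all $x,x'$. The variable $d^*=\sup_{t\le1}d(\omega(0),\omega(t))$ is independent of $\omega(0)$ and has a Gaussian tail. Hence $\Prob(Y_0>r)\le C\,\Esp[e^{d^*}]/r$, which is the first bound.

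For the second, use these coordinates at a cusp where $\rho(\alpha)$ has a multiplier of modulus $e^\mu>1$. With some probability $q>0$, Brownian motion issued from $i$ follows during $[0,1]$, within Euclidean distance $1/10$, the broken line with successive vertices $i$, $3+i$, $3+2i$, $3+i/2$. On this event, the translate of its first piece by any $v\in[1,2]$ crosses its last piece.

By affine invariance, a path issued from height $\eta\ge1$ therefore satisfies $\omega(t)=\omega(s)+\lceil\eta\rceil$ for some $s,t\in[0,1]$, with probability at least $q$. The holonomy between these two times maps a fiber to itself, and has a fixed point with multiplier of modulus $e^{\mu\lceil\eta\rceil}$. So $Y_0'\ge\mu\eta$, and the area computation above concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGrowth}]
We use the classical truncation and second moment methods. As $S$ has finite area, $0$ is a simple isolated point of the spectrum of its Laplacian \cite{Iwa}. So, for some $\kappa>0$, the heat semigroup contracts $L^2$ functions of mean zero by $e^{-\kappa t}$. If each $Z_k$ is a bounded function of the path in $S$ during $[k,k+1]$, the Markov property gives $|\mathrm{Cov}(Z_j,Z_k)|\le e^{-\kappa(k-j-1)}\|Z_j\|_2\|Z_k\|_2$ for $j<k$. Hence
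\begin{equation}\label{var}
\mathrm{Var}\Big(\sum_{k<n}Z_k\Big)\le C\sum_{k<n}\Esp[Z_k^2].
\end{equation}
Take $Z_k=\min(Y_k,r)$ with $r\ge1$. By Lemma \ref{lemTails}, we have $\Prob(Z_k\ne Y_k)\le C/r$, $\Esp[Z_k^2]\le Cr$ and $\Esp[Z_k]\le C(1+\log r)\le C(\log n+r/n)$. Since $W_t\le\sum_{k<n}Y_k$ for $t\le n$, Chebyshev's inequality gives
\begin{equation}\label{words}
\Prob\Big(\sup_{t\le n}W_t>C(n\log n+r)\Big)\le Cn/r.
\end{equation}

\emph{Item 1.} Put $f(x)=N(x,\gamma_xo)$. This function is $\Gamma$-invariant, so the law of $f(\omega(n))$ does not depend on $n$. The triangle inequality gives $\log\|Hol_n\|\le CW_n+f(\omega(0))+f(\omega(n))$. By \eqref{words} with $r=n\log n$, the probability that $\log\|Hol_n\|\le Cn\log n$ tends to $1$. This event therefore occurs infinitely often, almost surely.

\emph{Item 2.} Apply \eqref{words} with $n=2^{j+1}$ and $r=\varepsilon\chi(2^j)$, for $j$ large. The series $\sum2^j/\chi(2^j)$ converges. By the Borel--Cantelli lemma, almost surely $W_t\le C(t\log t+\varepsilon\chi(t))$ for all large $t$. Let $\varepsilon\to0$.

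\emph{Item 3.} Fix an integer $Q\ge1$ and let $Z_k$ be the indicator of $\{Y_k'>2Q\chi(k+1)\}$. By Lemma \ref{lemTails}, $\sum\Esp[Z_k]=\infty$. By \eqref{var} and Chebyshev's inequality, $\sum Z_k=\infty$ almost surely. When $Z_k=1$, the triangle inequality for $N$ gives a time $t\in[k,k+1]$ with $\log\|Hol_t\|>Q\chi(t)$. Let $Q\to\infty$.
\end{proof}

\end{document}
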